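\documentclass[preprint,amsmath,amssymb,aps]{revtex4}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\begin{document}

\title{Arbitrary entangled states of Kondo impurities from the scattering of one particle}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that one spin-$1/2$ particle, scattered once by a static line of fixed and Kondo impurities, can take $N$ noninteracting Kondo impurities from any given pure state to any other with arbitrarily small error. Multiple scattering is included to all orders and nothing is measured. The construction uses $2^{N+1}-2$ auxiliary Kondo impurities, which is optimal up to a constant factor among counts independent of the error. Polynomially many suffice for matrix product states of bounded bond dimension. With infinitely strong spin filters the construction is exact for almost every final state and for every diagonal gate.
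\end{abstract}

\maketitle

\section{Introduction}

Entanglement between separated spins is a basic resource of quantum information, and scattering can create it without switching any interaction on or off. Yang, Gu and Li \cite{Yang} considered two kinds of $\delta$ scatterer: the fixed impurity, which filters the spin of a moving particle, and the Kondo impurity, which exchanges spin with it. They found that a transmitted particle entangles two Kondo impurities if a measurement of its spin gives the right outcome. They neglected the reflections between the impurities and left the higher orders open. Costa, Bose and Omar \cite{Costa} studied a similar scheme and asked which multipartite states a single electron can create in a series of impurities.

The problem of two impurities has since been solved to all orders. Ciccarello et al.\ \cite{Cic06} obtained a Bell state by postselection with probability above $0.2$, and Yuasa and Nakazato \cite{Yuasa07} reached about $0.37$ in each exit direction for an $XY$ coupling. Matsuzaki and Jefferson \cite{Matsuzaki} obtained a Bell state without measurement when backscattering is negligible. With a hard wall, one scattering can give a quasideterministic two-qubit CZ gate for a different coupling \cite{Cic12}, or transfer a state to a selected impurity \cite{DePasquale}. Streams of many particles give singlets \cite{Cic08,Yuasa09}, universal gates \cite{Sutton}, and W and Dicke states \cite{Sharma}. In other models, one magnon or photon can produce particular families such as GHZ, single-excitation or symmetric states, with the help of a measurement, a shaped pulse or unidirectional couplers \cite{Jin,Chen,Liao,Guimond}. As far as we know, no earlier scheme reaches general $N$-qubit states in a single scattering.

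In this paper we show that the two kinds of impurity of Ref.~\cite{Yang} are enough to reach all of them. We call the $N$ Kondo impurities to be entangled the targets, and any other Kondo impurities auxiliaries. The main result is the following.

{\it Let $\ket{\Phi}$ and $\ket{\Psi}$ be any two pure states of $N$ qubits, and let $k>0$ and $\epsilon>0$. There is a line of $N$ targets, $2^{N+1}-2$ auxiliaries and at most $6N+5$ fixed impurities, all of finite strength, that reflects the incident wave $e^{ikx}\ket{1}\ket{\Phi}\ket{0\cdots0}$ into $e^{-ikx}\chi_{r}$ with
\be
\big\|\,\chi_{r}-\ket{1}\ket{\Psi}\ket{0\cdots0}\,\big\|<\epsilon .
\label{main}
\ee
The three factors refer to the particle, the targets and the auxiliaries.}

This answers the question of Ref.~\cite{Costa} for lines that contain both kinds of impurity. The higher orders are essential. In the first-order treatment only one qubit crosses each point of the line, so a product state acquires Schmidt rank at most two across that point. By Eq.~(\ref{main}), the same particle can create arbitrarily close to $\lfloor N/2\rfloor$ ebits.

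Section \ref{se:filter} treats chains of spin state filters and reduces the scattering problem to a recursion for one real number. Section \ref{se:create} uses the recursion to prove Eq.~(\ref{main}), bounds the number of impurities, and gives exact special cases. Section \ref{se:sum} collects the results and their limits.

\section{Chain of Spin State Filters}
\label{se:filter}

In this section we first show that infinitely strong filters can be approximated by finite ones. We then use them to divide the line into cells that can be solved one after another.

With $\hbar=m=1$, the Hamiltonian is
\be
H=-\frac12\frac{d^{2}}{dx^{2}}+\sum_{l}V_{l}\,\delta(x-x_{l}),
\ee
where the points $x_l$ are distinct. A fixed impurity has $V_{l}=r_{l}(1-\vec n_{l}\cdot\vec\sigma)$, where $\vec\sigma$ acts on the particle and $\vec n_l$ is a unit vector. This is $2r_l$ times a projector. A Kondo impurity has $V_{l}=r_{l}\,\vec\sigma\cdot\vec\sigma_{l}=r_l(2P_{l}-1)$, where $P_l$ swaps its spin with that of the particle. The strengths $r_l$ are real and may have either sign. We write $\ket0$ for spin up and $\ket1$ for spin down.

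The wave function $\psi(x)$ takes values in the space of all the spins. It is continuous and obeys
\be
\psi'(x_{l}+)-\psi'(x_{l}-)=2V_{l}\psi(x_{l}).
\label{jump}
\ee
A scattering solution equals $e^{ikx}\chi+e^{-ikx}\chi_{r}$ on the far left and $e^{ikx}\chi_{t}$ on the far right.

For $v\in\{0,1\}$ put $\bar v=1-v$. A filter of strength $R$ passing $\ket v$ is the fixed impurity $V=2R\ket{\bar v}\bra{\bar v}$. An {\it ideal filter} has $R=\infty$. This means that the $\bar v$ component of $\psi$ vanishes at the filter and its derivative may jump freely, while the $v$ component is unaffected. Two ideal filters passing opposite spins, one wavelength apart, form a {\it wall}, behind which we can take $\psi=0$.

The current ${\rm Im}\langle\psi|\psi'\rangle$ is conserved across every impurity, ideal or not. The difference of two scattering solutions with the same $\chi$ contains only outgoing waves, so conservation forces these waves to vanish. Any one solution therefore determines $\chi_r$ and $\chi_t$.

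Suppose that we have a scattering solution with ideal filters, and replace them by filters of strength $R$. The limit $R\to\infty$ needs an argument, because ideal filters may trap bound states at the incident energy. Let $\Pi_l$ project onto the range of $V_l$, and write
\be
\psi(x)=e^{ikx}\chi-\frac ik\sum_{l}e^{ik|x-x_{l}|}q_{l},\qquad q_l=\Pi_lq_l .
\ee
Equation (\ref{jump}) becomes $V_l^{-1}q_l=\Pi_l\psi(x_l)$, with the inverse taken on the range of $V_l$. With $\eta=1/(2R)$, this is the finite linear system
\be
(Q+\eta E)q=f,\qquad
Q_{lm}=\delta_{lm}V_{l}^{-1}+\frac ik e^{ik|x_{l}-x_{m}|}\Pi_{l}\Pi_{m},\qquad
f_{l}=e^{ikx_{l}}\Pi_{l}\chi .
\label{LS}
\ee
Here $E$ projects onto the components $q_l$ that belong to the filters, and for those components the term $V_l^{-1}$ is omitted from $Q$. The ideal problem is $\eta=0$.

Write $Q=Q_1+iQ_2$ with $Q_1,Q_2$ Hermitian. Then $Q_2\ge0$, since
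\be
k\langle q|Q_{2}|q\rangle=\Big\|\sum_{l}q_{l}\cos kx_{l}\Big\|^{2}+\Big\|\sum_{l}q_{l}\sin kx_{l}\Big\|^{2}.
\ee
So $Qq=0$ implies $Q_2q=0$, then $Q_1q=0$, and hence $Q^{\dagger}q=0$. The range of $Q$ is therefore $Z^{\perp}$, where $Z=\ker Q$. For $g\in Z^\perp$, take a solution of $Qq=g$ and add an element of $Z$ that makes $Eq$ orthogonal to $EZ$. Then $Eq\in Z^{\perp}$. The choice can be made linear in $g$, say $q=Bg$, so that $QBg=g$ and $EB$ maps $Z^\perp$ into itself. Since the ideal problem has a solution, $f\in Z^\perp$. For small $\eta$ the series
\be
q=B\sum_{n\ge0}(-\eta EB)^{n}f=Bf+O(\eta)
\ee
converges and solves Eq.~(\ref{LS}), while $Bf$ solves the ideal problem. Thus {\it the outgoing amplitudes at strength $R$ differ from the ideal ones by $O(1/R)$.} We may now work with ideal filters.

Next we choose the positions. Group the impurities into consecutive sites $n=0,1,2,\ldots$, and place those of site $n$ at points with $kx\equiv n\pi/2\pmod{2\pi}$. Free solutions are periodic, so $\psi$ has one value $\psi_n$ at all the impurities of a site, and their jumps add. This is the resonance effect used in Ref.~\cite{Cic06}. Between sites $n$ and $n+1$,
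\be
\psi(x)=\psi_{n}\cos(kx-n\pi/2)+\psi_{n+1}\sin(kx-n\pi/2).
\ee
The derivative is thus $k\psi_{n+1}$ just after site $n$ and $-k\psi_{n-1}$ just before it. For $n\geq1$, Eq.~(\ref{jump}) gives
\be
\psi_{n-1}+\psi_{n+1}=K_{n}\psi_{n},\qquad K_{n}=\frac2k\sum_{l\in\,{\rm site}\ n}V_{l},
\label{chain}
\ee
where the sum runs over the impurities of finite strength. Two fixed impurities can supply any Hermitian operator on the spin of the particle as a term of $K_n$. If the site contains an ideal filter passing $\ket v$, then $\bra{\bar v}\psi_n=0$ and only the $v$ component of Eq.~(\ref{chain}) is imposed. At a wall $\psi_n=0$ and no equation is imposed.

Now put one ideal filter, and nothing else, on each of the sites $0,2,4,\ldots$, passing $\ket1,\ket0,\ket1,\ldots$ in turn. End the chain with a wall on an even site. We call the odd sites {\it cells}, and say that a cell has type $v$ if the filter on its left passes $\ket v$.

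Consider a cell of type $v$ on site $n$. Let $u\neq0$ be a state of the Kondo impurities on the sites $\ge n$. We call $u$ a {\it mode of load $h$}, with $h$ real, if the equations on these sites have a solution with
\be
\bra v\psi_{n}=u,\qquad \psi_{n-1}=h\ket v u .
\ee

Modes can be built starting from the wall. Suppose that the next cell on the right has a mode $u'$ of load $y$. Try $\psi_n=\xi\otimes u'$ with $\xi=\ket vu+\ket{\bar v}w$, where $u$ and $w$ now refer to the impurities of site $n$ alone. The filter on site $n+1$ requires $\bra{\bar v}\psi_{n+2}=-w\otimes u'$. This condition and all those further right hold if we take $-w$ tensored with the solution belonging to $u'$. Then $\psi_{n+1}=-y\ket{\bar v}w\otimes u'$. By Eq.~(\ref{chain}), {\it the state $u\otimes u'$ is a mode of load $h$ whenever}
\be
\big(K_{n}+y\ket{\bar v}\bra{\bar v}\big)\,\xi=h\ket vu,\qquad u=\bra v\xi .
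\label{cell}
\ee
For the cell next to the wall the same equation holds with $y=0$.

Finally, put the first filter at $x=0$, and let $u$ be a mode of load $h$ of the first cell. Take $\psi=(e^{ikx}+\rho e^{-ikx})\ket1u$ for $x<0$, and $C$ times the solution belonging to $u$ for $x>0$. Matching the $\ket1$ component and its derivative gives $1+\rho=Ch$ and $i(1-\rho)=C$. Hence
\be
\rho=\frac{h+i}{h-i}=e^{i\varphi},\qquad h=\cot\frac\varphi2 .
\label{phase}
\ee
A mode is reflected with certainty, and its load fixes the phase.

\section{Creating Arbitrary Entanglement}
\label{se:create}

In this section we construct two cells. In the first, the load on the right selects a basis for one target. The second converts given loads into any other loads. Alternating the two proves the main result. We then discuss the number of impurities and some exact cases.

The {\it target cell} ${\cal T}$ has type $0$. It contains one Kondo impurity of strength $k/4$ and two fixed impurities, chosen so that $K=P-1+\sigma_{x}$. In the basis $\ket{00},\ket{01},\ket{10},\ket{11}$, with the particle first,
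\be
K+y\ket1\bra1=\begin{pmatrix}0&0&1&0\\0&-1&1&1\\1&1&y-1&0\\0&1&0&y\end{pmatrix}.
\ee
For $y\ne0,1$ this matrix maps
\be
\begin{split}
\Big(1,\;y,\;\frac{1+y}{1-y},\;-1\Big)&\rightarrow\frac{1+y}{1-y}\,(1,\,y,\,0,\,0),\\
\Big(-y,\;1,\;1,\;-\frac1y\Big)&\rightarrow-\frac1y\,(-y,\,1,\,0,\,0).
\end{split}
\ee
Both lines have the form of Eq.~(\ref{cell}). With $y=\tan\theta$, the two target states and their loads are
\be
\begin{aligned}
\ket{e_{0}(\theta)}&=\cos\theta\ket0+\sin\theta\ket1, &\qquad h&=\tan(\theta+\pi/4),\\
\ket{e_{1}(\theta)}&=-\sin\theta\ket0+\cos\theta\ket1, & h&=\tan(\theta+\pi/2).
\end{aligned}
\label{target}
\ee
So the load on the right selects an orthonormal basis, and the new load records which basis state the target is in.

The {\it auxiliary cell} ${\cal A}$ has type $1$ and contains $M$ auxiliaries of strengths $-kg_m/4$. Its two fixed impurities are chosen so that
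\be
K=c\ket1\bra1+\sum_{m=1}^{M}g_{m}(1-P_{m}).
\ee
Let $\ket\Omega=\ket{0\cdots0}$, and let $\ket{\Omega_m}$ be the same state with spin $m$ flipped. Take $\xi=\ket1\ket\Omega+\sum_{m}w_{m}\ket0\ket{\Omega_{m}}$. Then
\be
(1-P_{m})\xi=(1-w_{m})\big(\ket1\ket\Omega-\ket0\ket{\Omega_{m}}\big),
\label{flip}
\ee
and Eq.~(\ref{cell}) reads $yw_m=g_m(1-w_m)$ and $h=c+\sum_m g_m(1-w_m)$. If every $g_m+y$ is nonzero, it holds with $u=\ket\Omega$, $w_m=g_m/(g_m+y)$ and
\be
h(y)=c+\sum_{m=1}^{M}\frac{g_{m}y}{g_{m}+y}.
\label{aux}
\ee
The state $u=\ket\Omega$ does not depend on $y$, which is why the auxiliaries will keep no record of the targets.

Equation (\ref{aux}) resembles Foster's synthesis of a reactance from resonators \cite{Foster}, but here one number $g_m$ fixes both a pole and its residue. This is still enough freedom. Let $y_1,\ldots,y_M$ be distinct nonzero reals, and let $h_1,\ldots,h_M$ be any reals. Put $s_m=1/y_m$ and $1/g_m=-s_m+1/t_m$. The conditions $h(y_l)=h_l$ become
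\be
t_{l}=h_{l}-c-\sum_{m\ne l}\frac{1}{s_{l}-s_{m}+1/t_{m}} .
\label{fix}
\ee
Let $\Delta$ be the least distance between two of the numbers $0,s_1,\ldots,s_M$. Set $\tau=2M/\Delta$ and $c=\min_lh_l-2\tau$. In the region where all $t_m\ge\tau$, each denominator in Eq.~(\ref{fix}) has modulus at least $\Delta/2$. The sum is then smaller than $\tau$ in modulus, so the right side maps the region into itself. For each $l$, the moduli of its partial derivatives add up to at most
\be
\frac{4(M-1)}{\tau^{2}\Delta^{2}}=\frac{M-1}{M^{2}}\le\frac14 .
\ee
The map is a contraction in the maximum norm and has a fixed point, which iteration finds. There $|1/g_m|\ge\Delta/2$ and $s_l+1/g_m\ne0$ for all $l,m$, so each $g_m$ is finite and $g_m+y_l\neq0$. Thus {\it a cell with $M$ auxiliaries can convert any $M$ distinct nonzero loads into any $M$ prescribed loads.}

We describe how the cells are combined by a {\it diagram}. It has layers $j=1,\ldots,N$ with $n_j$ nodes each, and $n_1=1$. Each node $\nu$ carries an angle $\theta_\nu$ and has two outgoing edges, labelled $0$ and $1$. For $j<N$ each edge leads to a node of layer $j+1$. Each edge leaving layer $N$ carries a phase. A bit string $z=z_1\cdots z_N$ defines a path $\nu_1,\ldots,\nu_N$ that ends in a phase $\varphi_z$. Put
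\be
\ket{e_{z}}=\bigotimes_{j=1}^{N}\ket{e_{z_{j}}(\theta_{\nu_{j}})},\qquad
U=\sum_{z}e^{i\varphi_{z}}\ket{e_{z}}\bra{e_{z}} .
\label{U}
\ee
Two strings that first differ at position $j$ share the node $\nu_j$. So the $\ket{e_z}$ are orthonormal and $U$ is unitary.

Call the diagram {\it regular} if no angle, and no difference of the angles of two nodes in one layer, is a multiple of $\pi/4$, and if no phase is a multiple of $2\pi$. The irregular parameters form a set of measure zero. In a regular diagram, Eq.~(\ref{target}) assigns finite, nonzero and distinct loads to the $2n_j$ edges leaving layer $j$.

Given a regular diagram, arrange the cells from left to right as
\be
{\cal A}_{N},\ {\cal T}_{N},\ {\cal A}_{N-1},\ \ldots,\ {\cal A}_{1},\ {\cal T}_{1},\ {\cal A}_{0},\ \mbox{wall}.
\ee
Their types alternate as required. The cell ${\cal A}_0$ has no auxiliaries and has $c=\tan\theta_{\nu_1}$. The cell ${\cal T}_j$ contains target $j$. For $j\ge1$, the cell ${\cal A}_j$ has $2n_j$ auxiliaries. If $j<N$, it converts the load of each edge leaving layer $j$ into $\tan\theta_\nu$, where $\nu$ is the node to which the edge leads. If $j=N$, it converts that load into $\cot(\varphi/2)$, where $\varphi$ is the phase of the edge.

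Fix $z$. By induction on $j$, using Eq.~(\ref{cell}), the first $j$ factors of $\ket{e_z}$ with all auxiliaries up form a mode of ${\cal A}_j$. Its load is $\tan\theta_{\nu_{j+1}}$ for $j<N$ and $\cot(\varphi_z/2)$ for $j=N$. Equation (\ref{phase}) and linearity then give the exact reflection
\be
\ket1\ket\Phi\ket{0\cdots0}\rightarrow\ket1\,\big(U\ket\Phi\big)\ket{0\cdots0}
\label{gate}
\ee
for every $\ket\Phi$. The line has $2\sum_jn_j$ auxiliaries. Each of its $2N+1$ cells needs one filter and at most two other fixed impurities, and the wall needs two. This makes at most $6N+5$ fixed impurities.

It remains to find a diagram with $U\ket\Phi=\ket\Psi$. We use the qubit-by-qubit choice of basis introduced by Walgate et al.\ \cite{Walgate} and developed in Refs.~\cite{Zhou,Gupta}, in a form that needs only real bases. Let $\ket\Phi$ and $\ket\Psi$ have equal norms, and let $\bra{e_0(\theta)}$ act on the first qubit. The function
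\be
F(\theta)=\big\|\langle e_{0}(\theta)\ket\Phi\big\|^{2}-\big\|\langle e_{0}(\theta)\ket\Psi\big\|^{2}
\label{balance}
\ee
obeys $F(\theta+\pi/2)=-F(\theta)$, so it has a zero. Take this zero as the first angle. For each $z_1$, the vectors $\langle e_{z_1}\ket\Phi$ and $\langle e_{z_1}\ket\Psi$ again have equal norms, so the step can be repeated on the next qubit. This produces a binary tree, $n_j=2^{j-1}$, with $|\langle e_z\ket\Phi|=|\langle e_z\ket\Psi|$ for all $z$. We choose the phases so that $\langle e_z\ket\Psi=e^{i\varphi_z}\langle e_z\ket\Phi$. Then $U\ket\Phi=\ket\Psi$.

Since $U$ is continuous in the angles and phases, there is a regular tree with $\|U\ket\Phi-\ket\Psi\|<\epsilon/2$. It needs $2\sum_j2^{j-1}=2^{N+1}-2$ auxiliaries. By Sec.~\ref{se:filter}, filters of sufficiently large finite strength change the outcome of Eq.~(\ref{gate}) by less than $\epsilon/2$. {\it This proves Eq.~(\ref{main}).}

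Three additions follow directly. First, for fixed $\ket\Phi$ we have a smooth map from the $2^{N+1}-1$ angles and phases onto the sphere of unit vectors $\ket\Psi$, which has the same dimension. It sends the irregular parameters to a set of measure zero. Hence {\it with ideal filters almost every $\ket\Psi$ is reached exactly.}

Second, the targets may have any prescribed nonzero strengths. Multiplying $K$ in a target cell by a constant multiplies the loads on both its sides by that constant, and the neighbouring auxiliary cells can be chosen accordingly. Any distance may also be increased by whole wavelengths.

Third, Eq.~(\ref{main}) extends to wave packets. At finite strengths, a solution without an incident wave vanishes on the far left, and so everywhere. The matrix in Eq.~(\ref{LS}) is then invertible, and $\chi_r$ is continuous in $k$. So Eq.~(\ref{main}) holds on an interval of momenta around $k$.

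We now show that the exponential number of impurities is necessary. Fix $k$ and $\ket\Phi$, and consider all lines with at most $L$ impurities of finite strength, with the particle and the auxiliaries in pure product states. For each of the finitely many orderings of the impurities there are at most $4L+2$ real parameters. They are a strength, a phase $e^{ikx_l}$ and a spin direction for each impurity, and the spin direction of the particle. By Eq.~(\ref{LS}), the final density matrix of the targets is a semialgebraic function of these parameters. Neither taking a semialgebraic image nor taking a closure increases the dimension of a semialgebraic set \cite{BCR}. The pure states have dimension $2^{N+1}-2$. So {\it if these lines approximate every pure state arbitrarily well, then}
\be
L\ge2^{N-1}-1 .
\ee

Weakly entangled states need far fewer. Let $\ket\Phi=\bigotimes_j\ket{\phi_j}$ be a product state. Let $\ket\Psi$ have Schmidt rank at most $D$ between the first $j$ qubits and the rest, for every $j$, so that it is a matrix product state of bond dimension $D$. Let $S_j$ be the support of its reduced state on the qubits $j,\ldots,N$. Then $\dim S_j\le D$, and contracting qubit $j$ with any bra maps $S_j$ into $S_{j+1}$, where $S_{N+1}=\mathbb C$.

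Take $\ket\Psi$ as the node of layer $1$. For $2\le j\le N$, take as nodes a set of unit vectors of $S_j$ such that every unit vector of $S_j$ lies within $\mu$ of one of them. The usual volume argument in real dimension $2D$ gives such a set with $n_j\le(1+2/\mu)^{2D}$. For a node $\ket\nu$ of layer $j$, the argument at Eq.~(\ref{balance}) gives an angle $\theta_\nu$ with
\be
\ket\nu=\sum_{a=0,1}\langle e_{a}(\theta_\nu)\ket{\phi_{j}}\;\ket{e_{a}(\theta_\nu)}\ket{\nu^{a}},
\label{split}
\ee
where $\ket{\nu^0}$ and $\ket{\nu^1}$ are unit vectors of $S_{j+1}$. For $j<N$, let edge $a$ lead to a node nearest to $\ket{\nu^a}$. For $j=N$, $\nu^a$ is a number $e^{i\varphi}$, and we give the edge the phase $\varphi$.

The part of the diagram that starts at $\nu$ turns $\ket{\phi_j}\cdots\ket{\phi_N}$ into some vector. Let $\epsilon_j$ be the largest distance of this vector from $\ket\nu$ over the nodes of layer $j$. The two terms of Eq.~(\ref{split}) are orthogonal and their weights add to one, so $\epsilon_j\le\mu+\epsilon_{j+1}$. Also $\epsilon_N=0$. With $\mu=\epsilon/N$ we get $\epsilon_1\le\epsilon-\epsilon/N$, which leaves room to make the diagram regular and the filters finite. Hence {\it for these states Eq.~(\ref{main}) holds with at most $2N(1+2N/\epsilon)^{2D}$ auxiliaries.}

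Diagonal gates can be made exactly with two cells. Next to the wall, put a cell of type $0$ that contains all the targets, with $K=1+\sum_j\gamma_jP_j$ and $\gamma_j>0$. Add to this site an ideal filter passing $\ket0$. Only the $\ket0$ component of Eq.~(\ref{chain}) is then imposed, and $\bra0P_j\ket0$ projects target $j$ onto $\ket0$. So each computational basis state $\ket z$ is a mode of load
\be
y_{z}=1+\sum_{j}\gamma_{j}(1-z_{j}).
\ee
Put one auxiliary cell on the left. For $\gamma_j=2^j$ the loads are distinct, so {\it with ideal filters and $2^N$ auxiliaries, one reflection performs any diagonal gate exactly}, up to a global phase chosen to keep the loads in Eq.~(\ref{phase}) finite. This prepares every graph state from $\ket+^{\otimes N}$, where $\ket\pm=(\ket0\pm\ket1)/\sqrt2$. For $\gamma_j=1$ there are only $N+1$ loads, and $N+1$ auxiliaries give any diagonal gate that depends only on $\sum_jz_j$. One example is the $N$-qubit controlled-$Z$ gate. Another is $\exp(i\pi\sigma_z^{\otimes N}/4)$, which turns $\ket+^{\otimes N}$ into the GHZ state $(\ket+^{\otimes N}+i\ket-^{\otimes N})/\sqrt2$.

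Lastly we return to the initial state of Ref.~\cite{Yang}, with the particle down and all impurities up. Here a wall alone is enough. Let $N\geq2$ targets of strengths $-kb_j/4$ form one site starting at $x=0$, and put a wall at a distance $d$ after the last of them. Just after the site, $\psi'=-k\cot(kd)\,\psi$. Equation (\ref{jump}) gives
\be
(Y-i)\chi_{r}=-(Y+i)\chi,\qquad Y=y+\sum_{j}b_{j}(1-P_{j}),\qquad y=\cot kd-\frac12\sum_{j}b_{j}.
\ee
Any real $y$ can be obtained by choosing $d$. Let $\Omega$ and $\Omega_j$ now refer to the targets. We look for the process
\be
\chi=\ket1\ket\Omega\rightarrow\chi_{r}=\ket0\sum_{j}\beta_{j}\ket{\Omega_{j}},\qquad|\beta_{j}|^{2}=p_{j},
\ee
with given $0<p_j<1$ and $\sum_jp_j=1$. Put $\omega_j=(y-i)\beta_j$. By Eq.~(\ref{flip}), the conditions are $\omega_j=b_j(1-\beta_j)$ and $y+i+\sum_jb_j(1-\beta_j)=0$, that is,
\be
\frac1{b_{j}}=\frac1{\omega_{j}}-\frac1{y-i},\qquad\sum_{j}\omega_{j}=-y-i .
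\label{W}
\ee
Choose
\be
\omega_{j}=\kappa_{j}\sqrt{p_{j}(1+y^{2}-p_{j})}-ip_{j},\qquad\kappa_j=\pm1 .
\ee
Then $|\omega_j|^2=p_j(1+y^2)$, so $|\beta_j|^2=p_j$. Both $1/\omega_j$ and $1/(y-i)$ have imaginary part $1/(1+y^2)$, and their moduli differ. The first of Eqs.~(\ref{W}) therefore defines a finite real $b_j$. The second reduces to
\be
y+\sum_{j}\kappa_{j}\sqrt{p_{j}(1+y^{2}-p_{j})}=0 .
\ee
Alternate the signs in order of decreasing $p_j$, so that $|\sum_j\kappa_j\sqrt{p_j}|\le\max_j\sqrt{p_j}<1$. The left side then tends to $\pm\infty$ as $y\to\pm\infty$, and a root exists. Thus {\it $N$ Kondo impurities and a wall give a W-type state with any prescribed weights, exactly and with certainty.} The phases of the $\beta_j$ are known and do not affect the entanglement.

For equal weights and even $N$ we can take $y=0$, $b_j=\pm1/\sqrt{N-1}$ and $kd=\pi/2$. In particular, two impurities of strengths $-k/4$ and $k/4$, one wavelength apart and a quarter wavelength from the wall, give the maximally entangled output
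\be
\ket1\ket{00}\rightarrow\ket0\left(\frac{1+i}{2}\ket{10}+\frac{1-i}{2}\ket{01}\right).
\ee

\section{Summary}
\label{se:sum}

Once all orders of scattering are kept, fixed and Kondo impurities are universal for state preparation by a single particle. One reflection takes $N$ targets from any given pure state arbitrarily close to any other, with no measurement and no time-dependent control. The number of impurities has the optimal order $2^N$ among counts independent of the error, and it is polynomial for matrix product states of bounded bond dimension. With ideal filters, almost all states, all diagonal gates, and W-type states of any weights are obtained exactly.

The line must be designed for the given states and momentum, and the model has neither decoherence nor a Fermi sea. We have not bounded the filter strength, the tuning precision or the bandwidth, and these requirements may become severe as $N$ grows. We also leave open whether one scattering can perform every $N$-qubit unitary, beyond those of Eq.~(\ref{U}).

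\end{document}
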